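# Predicting the mass and spin of precessing black-hole merger remnants at small mass ratio from all six spin components

Claude

*Autonomous unpublished manuscript*

## Abstract

We present the small-mass-ratio limit of the remnant mass and spin of a precessing binary black hole, as a function of the two spin vectors in the co-orbital frame near merger. The limit reduces to one algebraic equation, which we prove has a unique root for every subextremal primary spin. It depends on the azimuth of the primary spin already at first order in the symmetric mass ratio $\eta$, an effect absent from the limits that anchor existing models. In this frame, every model that uses only the magnitude and tilt of the spin has an error of order $\eta$. For an in-plane spin of 0.8, this error is at least $0.196\,\eta$ in the final spin. The error of our formula is $O(\eta^{9/5})$, according to the standard estimate for the transition to plunge. We also obtain the leading dependence on all three components of the secondary spin, exactly in the primary spin. The results are analytical, and we claim no gain at comparable masses.

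## 1 Introduction

A binary black hole (BBH) merger leaves a Kerr black hole whose mass $M_f$ and dimensionless spin $\chi_f$ enter waveform models and tests of general relativity. For quasi-circular orbits they depend on the mass ratio and on six spin components. Numerical relativity (NR) samples this space well only at comparable masses, so models covering all mass ratios must be anchored to the test-particle limit.

Haegel and Husa [1] trained a deep neural network on the seven parameters, with spins given in the co-orbital frame near merger. For precessing binaries they reached root mean square errors of $8\cdot10^{-4}$ in $M_f$ and $4\cdot10^{-3}$ in $\chi_f$, about half those of earlier fits [2,3]. Their test-particle data were restricted to aligned spins. The surrogate of [4] was later extended to extreme mass ratios by Boschini et al. [5], who evaluate the equatorial innermost stable circular orbit (ISCO) at the aligned component of the primary spin. Planas, Llobera-Querol and Husa [6] use the innermost stable spherical orbit (ISSO) and identify the spin tilt with the geodesic inclination. Their fits omit the spin azimuth and the secondary spin. The recent models of Islam, Wadekar and Khanna [7] include a point-particle limit that is also parameterized by the inclination.

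The geodesic inclination is however not one of the co-orbital inputs. The instantaneous orbital plane nutates, as is known from post-Newtonian theory [8] and noted in [6], and symmetry allows the remnant to depend on the spin azimuths [9]. In this article we compute this dependence exactly in the small-mass-ratio limit, and we add the secondary spin.

The constants of spherical orbits and of the ISSO are known in other parameterizations [10–13]. Shakura's formulas [10] are written at the polar turning point, which is the case $\chi_y=0$ below. For the secondary spin we rely on the solution of Skoupý and Witzany [14], from which the shift of the ISSO was obtained in [15]. To our knowledge, the solution in terms of co-orbital components, its uniqueness and monotonicity, and the resulting error bound are new.

Section 2 defines the inputs and the approximation. Section 3 derives the limit and compares it with existing models, and Section 4 discusses its scope.

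## 2 Input parameters

### 2.1 Co-orbital frame

We set $G=c=m_1+m_2=1$, $\eta=m_1m_2$ and $\mu=m_2/m_1\le1$. Orbital quantities are in units of $m_1$. The dimensionless primary spin is $\vec\chi=(\chi_x,\chi_y,\chi_z)$, with fixed magnitude $0<a<1$.

Let $\vec n$ be the unit vector with the Boyer–Lindquist angles $(\theta,\phi)$ of the small body. As in [6], the $x$ axis lies along the separation and the $z$ axis along the orbital angular velocity. Thus $\hat x=\vec n$, $\hat y$ is along $d\vec n/dt$, and $\chi_x=a\cos\theta$. Reversing both $\hat x$ and $\hat y$ leaves all our results unchanged. Following [5,6], the inputs are read at the last stable orbit. Later reference times are treated in Section 3.3.

The worldline of the secondary is fixed by the Tulczyjew–Dixon condition. Its dimensionless spin $\vec\chi_2$ is measured in the rest frame reached by a pure boost from Carter's orthonormal frame, whose spatial axes we identify with $(\hat r,\hat\theta,\hat\phi)$. Another choice of rest-frame axes only rotates $\vec\chi_2$.

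### 2.2 Extreme mass ratio limit

We use the same approximation as [1,5,6]: the remnant inherits the energy and axial angular momentum of the last stable orbit. We write their specific values as $E+\mu\,\delta E$ and $L+\mu\,\delta J$, where $\delta E$ and $\delta J$ are linear in $\vec\chi_2$. Then

$$
M_f=1-\eta(1-E)+\eta^2\delta E+\dots,\qquad
\chi_f=a+\eta(L-2aE)+\eta^2(\delta J-2a\,\delta E)+\dots \tag{1}
$$

The constants of motion change by $O(\eta^{4/5})$ during the transition to plunge [16,17], so the omitted terms are $O(\eta^{9/5})$. They depend on $\vec\chi_2$ only through the small quantity $\mu\vec\chi_2$. The displayed $\eta^2$ terms therefore give the leading change of the remnant when $\vec\chi_2$ is varied. These estimates come from formal perturbation theory, and we take them as given. Everything below is derived from the test-body equations.

Let $\Delta=r^2-2r+a^2$, $\Sigma=r^2+\chi_x^2$, $P=(r^2+a^2)E-aL$ and $\nu=P/\Delta$. Let $Q$ be Carter's constant and $K=Q+(L-aE)^2$. In Mino time $\lambda$, the geodesic equations [18] read

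$$
\Big(\frac{dr}{d\lambda}\Big)^2=R(r)=P^2-\Delta(r^2+K),\qquad
\frac{d\vec n}{d\lambda}=\vec U+\nu\,\vec\chi\times\vec n, \tag{2}
$$

where $\vec U=p_\theta\hat\theta+(L/\sin\theta-aE\sin\theta)\hat\phi$. This vector satisfies

$$
K=\chi_x^2+|\vec U|^2,\qquad aL-(\chi_y^2+\chi_z^2)E=\vec U\cdot(\vec\chi\times\vec n). \tag{3}
$$

## 3 Computing the remnant mass and spin

### 3.1 Primary spin

For $r$ larger than the horizon radius $r_+$, define

$$
w=\sqrt{r-\chi_x^2/r},\qquad g=\frac{w\,(w-\chi_z)}{\Sigma}. \tag{4}
$$

Since $r>1$, we have $w^2>1-\chi_x^2>\chi_z^2$, so $g>0$.

**Result 1.** *For every $\vec\chi$, the equation*

$$
F(r)\equiv\sqrt\Delta-2r^{3/2}g=0 \tag{5}
$$

*has exactly one root $r>r_+$. It is the radius of the ISSO on which the co-orbital spin takes the value $\vec\chi$. The constants of this orbit are*

$$
\nu=\Big(1-\frac1r-2g\Big)^{-1/2},\quad E=\nu\Big(1-\frac1r-g\Big),\quad aL=(r^2+a^2)E-\nu\Delta,\quad K=\nu^2\Delta-r^2. \tag{6}
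$$

*At fixed $a$ and $\chi_z$, both $1-E$ and $L-2aE$ increase strictly with $\chi_x^2$.*

**Spherical orbits.** Write $d\vec n/d\lambda=\nu w\,\hat y$, with $w>0$ arbitrary for the moment. Equation (2) gives

$$
\vec U=\nu\,(0,\;w-\chi_z,\;\chi_y).
$$

At a point where $R=0$ we have $r^2+K=\nu^2\Delta$, and the two relations (3) become

$$
\Sigma/\nu^2=\Sigma-2r-w^2+2w\chi_z,\qquad E\Sigma/\nu=\Sigma-2r+w\chi_z. \tag{7}
$$

Inserting them in $R'=4rEP-2(r-1)(r^2+K)-2r\Delta$ gives

$$
R'=\frac{2\nu^2\Delta}{\Sigma}\,\big(rw^2-r^2+\chi_x^2\big). \tag{8}
$$

The orbit is therefore spherical exactly when $w$ has the value (4). In that case $w^2-2r=-\Sigma/r$, and (7) reduces to (6).

Equation (6) implies $2E\nu=1+\nu^2(1-1/r)$ and $E^2=1-1/r+\nu^2g^2$. Hence

$$
R''=8r^2E^2+4EP-2(r^2+K)-8r(r-1)-2\Delta=\frac{2\nu^2}{r}\,\big(4r^3g^2-\Delta\big).
$$

Marginal stability, $R''=0$, is thus equation (5).

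**Existence.** We have $F(r_+)<0$ and $F\to+\infty$ as $r\to\infty$, so a root exists. Since $\sqrt\Delta<r-1$ and $2\sqrt r\le r+1$,

$$
\Delta+2\sqrt{r\Delta}<2r(r-1).
$$

At a root this inequality reads $2rg^2<1-1/r-2g$. It shows that $\nu$ is real, so the root defines a timelike geodesic. With $\kappa=K/r^2$, it also gives

$$
1+\kappa=4r\nu^2g^2<2,\qquad \beta\equiv1-E^2=\frac{3-\kappa}{4r}>0. \tag{9}
$$

In particular $Q=p_\theta^2+\cos^2\theta\,(a^2\beta+L^2/\sin^2\theta)\ge0$.

**Uniqueness.** Set $A=Q+L^2+a^2\beta$. The radial and polar potentials are

$$
R(x)=-\beta x^4+2x^3-Ax^2+2Kx-a^2Q,\qquad (d\chi_x/d\lambda)^2=a^2Q-A\chi_x^2+\beta\chi_x^4 .
$$

At a root of (5), $R(x)=\beta(r-x)^3(x-\rho)$ with $\beta(3r+\rho)=2$. Comparing coefficients and using (9), we find $a^2Q=r^3(3\kappa-1)/4$ and $A=3r(1+\kappa)/2$. With $\epsilon=\chi_x^2/r^2<1$, the polar equation becomes

$$
0\le\frac{4}{r^3}\Big(\frac{d\chi_x}{d\lambda}\Big)^2=(3\kappa-1)(1-3\epsilon)-(3-\kappa)\,\epsilon(3-\epsilon).
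$$

Because $0\le3\kappa-1<2<3-\kappa$, this forces $1-3\epsilon>\epsilon(3-\epsilon)$. Equivalently $1-\epsilon^2>2\epsilon(3-\epsilon)$, and so

$$
\tau\equiv1-\frac{(1+\kappa)\,\epsilon(3-\epsilon)}{1-\epsilon^2}>0. \tag{10}
$$

Now write $F=\sqrt\Delta-2G\,(w-\chi_z)$ with $G=\sqrt{1-\epsilon}/(1+\epsilon)$. At fixed $\vec\chi$ we have $2Gw'=r^{-1/2}$ and $G'/G=\epsilon(3-\epsilon)/[r(1-\epsilon^2)]$. At any root, therefore,

$$
F'=\frac{r-1}{\sqrt\Delta}-\frac1{\sqrt r}-\frac{\sqrt\Delta\,\epsilon(3-\epsilon)}{r(1-\epsilon^2)}=\frac{r\,\tau}{\nu^2\sqrt\Delta}>0. \tag{11}
$$

Every root is an upward crossing, so there is only one.

**Monotonicity.** At fixed $r$, $a$ and $\chi_z$, both $G$ and $w-\chi_z$ are positive and decrease with $\chi_x^2$. Thus $F$ increases, and by (11) the root $r$ decreases strictly with $\chi_x^2$.

Along the family of ISSOs of a given black hole, $g^2=\Delta/(4r^3)$. Differentiating (6) along this family gives

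$$
E_r\equiv\frac{dE}{dr}=\nu^3\Big[\frac{1-1/r-3g}{2r^2}+g\frac{dg}{dr}\Big]=\frac{3\nu(1-\kappa)}{8r^2}>0. \tag{12}
$$

Next consider any variation of the constants of an ISSO that keeps $R(r)=0$ to first order. It obeys $\delta K=2\nu\,\delta P$, and therefore

$$
\delta R'=2rg\,(\Gamma\,\delta E-\delta K),\qquad \Gamma=8\nu r^3g. \tag{13}
$$

Since $R'=R''=0$ at the ISSO, a variation towards any neighboring spherical orbit has $\delta R(r)=\delta R'(r)=0$. For such variations,

$$
\delta K=\Gamma\,\delta E,\qquad a\,\delta L=(r^2+a^2-4r^3g)\,\delta E. \tag{14}
$$

It follows that $a\,\delta(L-2aE)=-(4r^3g-r^2+a^2)\,\delta E$.

To find the sign of this coefficient, put $b=\sqrt r-r^{3/2}g$. Equation (6) gives $K=\nu^2(r-2b\sqrt r+a^2)$ and $aL-a^2E=\nu(b\sqrt r-a^2)$. Hence $a^2Q=\nu^2r(a^2-b^2)$, so $b\le a$ and

$$
4r^3g-r^2+a^2\ge3r^2-4ar^{3/2}+a^2>3r^2-4r^{3/2}+1=(\sqrt r-1)^2(3r+2\sqrt r+1)>0.
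$$

Both $1-E$ and $L-2aE$ therefore increase as $r$ decreases. This completes the proof of Result 1.

### 3.2 Secondary spin

We use the following result of [14], valid at linear order in the specific spin $s^\mu$ of the small body. Let $E_s,J_s,K_s$ be its conserved energy, angular momentum and Rüdiger constant, and let $s_\parallel$ be its conserved parallel spin (their Eq. 5). Its position is $\tilde x^\mu-\delta x^\mu$, where $\delta x^\mu$ is a bounded shift (their Eqs. 13 and 14). The spatial path of $\tilde x^\mu$ is that of a geodesic with constants

$$
\tilde E=E_s+\frac{s_\parallel(1-E^2)}{2\sqrt K},\quad
\tilde J=J_s+\frac{s_\parallel(a-LE/2)}{\sqrt K},\quad
\tilde K=K_s+\frac{s_\parallel[3a(L-aE)-KE]}{\sqrt K}. \tag{15}
$$

The body is on its last stable orbit when this geodesic is an ISSO.

From now on, first-order quantities are given per unit $\mu$, and background quantities are evaluated at the root of (5). The spatial part of the spin in Carter's frame is

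$$
\vec s=\vec\chi_2+\frac{(\vec\chi_2\cdot\vec U)\,\vec U}{\Sigma+\nu\sqrt{\Delta\Sigma}} .
$$

We define the following linear functions of $\vec s$:

$$
c=\nu\sqrt{\Delta/\Sigma}\;s_x,\qquad d=\frac{\vec s\cdot(\vec n\times\vec U)}{\sqrt\Sigma},\qquad \ell=rd-\chi_xc,\qquad \xi=-\frac1\nu\Big(d+\frac{r\ell}{K}\Big), \tag{16}
$$

$$
e=\frac{(r^2-\chi_x^2)\,d+2r\chi_xc}{\Sigma^2}+\frac{(1-E^2)\,\ell}{2K}, \tag{17}
$$

$$
k=\Big[E+\frac{3(aL-a^2E)}{K}\Big]\ell-\frac{2}{\sqrt\Sigma}\Big[\sqrt\Delta\,\chi_xs_x+r(\chi_ys_y+\chi_zs_z)\Big]. \tag{18}
$$

**Result 2.** *Let $p=3(1-\kappa)/(2\tau)$ and*

$$
\delta\tilde E=\frac p\Gamma\Big[k+\frac{(1+\kappa)\Sigma}{4rw^2}\,(k-\Gamma e)\Big]+(p-1)E_r\,\xi. \tag{19}
$$

*At fixed co-orbital components $\vec\chi$, the secondary spin terms in (1) are*

$$
\delta E=\delta\tilde E-\frac{(1-E^2)\,\ell}{2K},\qquad
a\,\delta J=(r^2+a^2-4r^3g)\,\delta\tilde E+\Big(\frac{aLE}{2}-a^2\Big)\frac{\ell}{K}. \tag{20}
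$$

**Meaning of $\xi$, $e$ and $k$.** In Carter's frame the four-velocity has time component $\gamma=\nu\sqrt{\Delta/\Sigma}$ and spatial part $\vec U/\sqrt\Sigma$, of norm $v$. Let $\hat m$ be the unit vector along $\vec n\times\vec U$. The frame components of the spin tensor include $s^{23}=c$ and $s^{10}=d$. Two of the Marck legs used in [14], and the corresponding shift vectors, reduce to

$$
\vec e_3=\frac{rv\hat m-\chi_x\gamma\vec n}{\sqrt K},\quad
\vec e_1=\frac{rv\vec n+\chi_x\gamma\hat m}{\sqrt K},\quad
\delta\vec x_3=\frac{r\gamma\vec n+\chi_xv\hat m}{\sqrt K},\quad
\delta\vec x_1=\frac{\chi_xv\vec n-r\gamma\hat m}{\sqrt K}.
$$

The remaining shift vector has no radial component. With $s_\parallel=\vec s\cdot\vec e_3$ and $s_1=\vec s\cdot\vec e_1$, we obtain $\sqrt K s_\parallel=\ell$ and

$$
r-\tilde r=-\sqrt{\Delta/\Sigma}\;\frac{r\gamma s_\parallel+\chi_xv\,s_1}{\sqrt K}=\xi .
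$$

Let $E_g$ and $K_g$ be the constants of the geodesic tangent to the actual worldline. The Killing vector $t^\mu=(\partial_t)^\mu$ has exterior derivative

$$
-\frac{2}{\Sigma^2}\Big[(r^2-\chi_x^2)\,e^1\wedge e^0+2r\chi_x\,e^2\wedge e^3\Big]
$$

in Carter's coframe. Hence $E_s-E_g$ is the first term of (17).

The Killing–Yano tensor $Y=\chi_x\,e^1\wedge e^0+r\,e^2\wedge e^3$ satisfies $Y_{\mu\nu;\rho}=-\varepsilon_{\mu\nu\rho\sigma}t^\sigma$ and $t^\mu Y_{\mu\nu}=-\partial_\nu(ra\cos\theta)$. Inserting these in Rüdiger's constant gives

$$
K_s-K_g=2E\ell-2s^\mu\partial_\mu(ra\cos\theta).
$$

Adding the shifts (15), we find $\tilde E=E_g+e$ and $\tilde K=K_g+k$.

**Matching to the inputs.** Let the ISSO followed by $\tilde x^\mu$ have radius $r+\delta r$, so that $\delta\tilde E=E_r\,\delta r$. The body is then at radius $r+\delta r+\xi$. Its radial velocity is of first order, so (7) and (8) still hold at this order.

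Its value of $\nu$ differs by some $\delta\nu$ from that of the spherical orbit with the same radius and the same $\vec\chi$. Let $\dot E$ be the radial derivative of (6) at fixed $\vec\chi$. Let $E_\nu$ be the derivative of $E$ given by (7) at fixed radius. Using (14) for both families of spherical orbits,

$$
E_r\,\delta r=\dot E\,(\delta r+\xi)+E_\nu\,\delta\nu+e,\qquad
\Gamma E_r\,\delta r=\Gamma\dot E\,(\delta r+\xi)+2\nu\Delta\,\delta\nu+k. \tag{21}
$$

These two equations imply $(\Gamma E_\nu-2\nu\Delta)\,\delta\nu=k-\Gamma e$.

At fixed radius, (7) gives $\delta w=\Sigma\,\delta\nu/[\nu^3(w-\chi_z)]$. Equation (8) then gives $\delta R'=4r\Delta w^2\delta\nu/(\nu g\Sigma)$. Comparison with (13) yields $\Gamma E_\nu-2\nu\Delta=8r^3w^2/(\nu\Sigma)$, and so

$$
2\nu\Delta\,\delta\nu=\frac{(1+\kappa)\Sigma}{4rw^2}\,(k-\Gamma e).
$$

The values of $g$ on the two families differ by $F/(2r^{3/2})$, and $\partial K/\partial g=2\nu^4\Delta$. With (11) and (12),

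$$
\Gamma(E_r-\dot E)=\frac{\nu^4\Delta F'}{r^{3/2}}=2\nu^2rg\,\tau=\frac{\Gamma E_r}{p}.
$$

The second equation of (21) now gives (19). Equations (14) and (15) give (20). The solution is finite for every spin orientation because $\tau>0$.

### 3.3 Results

**Non-precessing case.** For $\chi_x=\chi_y=0$, equation (5) becomes $r^2-6r+8\chi_z\sqrt r-3\chi_z^2=0$, and (6) gives the equatorial ISCO [19]. Here $\kappa=1/3$ and $p=1$. One finds $k=4\sqrt r\,\chi_{2z}/3$ and $\Gamma e=4k$, so $\delta\tilde E=0$ and

$$
\delta E=-\frac{\chi_{2z}}{\sqrt3\,r^2}.
$$

This reproduces the known ISCO energy shifts of a spinning body at $r=6$ and $r\to1$ [20].

**Precessing case.** Fix the magnitude and tilt of the primary spin, and set $\vec\chi_2=0$. By Result 1, the radiated energy and the final spin are largest when the in-plane spin lies along the separation ($\chi_y=0$). They are smallest when it lies along the velocity ($\chi_x=0$). We label these two configurations $n$ and $v$.

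A model that ignores the azimuth returns the same value for both, so it misses one of them by at least half their difference. Its largest errors over the azimuth therefore satisfy

$$
|\Delta M_f|\ge\frac\eta2\,(E_v-E_n)+o(\eta),\qquad
|\Delta\chi_f|\ge\frac\eta2\Big[(L-2aE)_n-(L-2aE)_v\Big]+o(\eta). \tag{22}
$$

Both coefficients are strictly positive for every misaligned spin. The bound applies to the fits of [6] in their own frame, however their coefficients are calibrated. Identifying the tilt with the geodesic inclination amounts to setting $\chi_y=0$, which is one end of the range.

For a tilt of $90^\circ$, configuration $n$ is the polar ISSO, with $L=0$. Configuration $v$ has

$$
r=3+\sqrt{9-a^2},\qquad E=\frac{r-2}{\sqrt{r(r-3)}},\qquad L=-\frac{2a}{\sqrt{r(r-3)}}. \tag{23}
$$

Table 1 evaluates both for $a=0.8$. The bounds (22) are then $1.6\cdot10^{-3}\eta$ and $0.196\,\eta$. At $\eta=0.05$ this leading-order spin bound is about $10^{-2}$, larger than the root mean square error quoted in [1].

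| $\vec\chi$ | $r$ | $E$ | $L$ | $L-2aE$ |
|---|---|---|---|---|
| $(0.8,0,0)$ | 5.568 | 0.93959 | 0 | −1.5033 |
| $(0,0.8,0)$ | 5.891 | 0.94285 | −0.3877 | −1.8962 |

*Table 1: Equations (5) and (6) for two binaries with the same spin magnitude and tilt.*

The effect takes a simple form at small spin. Let $E_{\rm ISCO}$ and $L_{\rm ISCO}>0$ be the equatorial values as functions of the signed spin. In terms of $b$, the energy (6) is that of a circular orbit around a hole of spin $b$. Likewise, $aL$ is $b$ times the angular momentum of that orbit, plus $\nu(a^2-b^2)(b-2\sqrt r)/r^{3/2}$.

Both circular-orbit functions are stationary at the ISCO of spin $b$, whose radius differs from our root by $O(a^2)$. Using $b=\chi_z+\chi_x^2/(3\sqrt6)+O(a^3)$ and $E'_{\rm ISCO}(0)=-1/(18\sqrt3)$, we obtain

$$
E=E_{\rm ISCO}(\chi_z)-\frac{\chi_x^2}{162\sqrt2}+O(a^3),\qquad
aL=\chi_zL_{\rm ISCO}(\chi_z)-\frac{\sqrt2}{3}\,\chi_y^2+O(a^3). \tag{24}
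$$

The first terms are the limit used in [3,5]. In our frame that limit overestimates both $M_f$ and $\chi_f$, which is the sign of the bias reported for the older fits in [1]. No redefinition of the tilt can repair both quantities. For $\chi_z=0$ that limit gives $L=0$ and $E=2\sqrt2/3$, whereas by (24) the ISSO with $L=0$ has a lower energy.

For the secondary spin, take $a\to0$, so that $r=6$, $\nu=\sqrt2$, $K=12$ and $\Gamma=288\sqrt2$. At first order in $a$, the bracket in (19) equals $-\tfrac83(\sqrt2\,\chi_xc+\chi_ys_y)$, with $c=2\chi_{2x}/\sqrt3$ and $s_y=2\chi_{2y}/\sqrt3$. Hence

$$
a\,\delta J=\frac{2}{\sqrt3}\,\chi_x\chi_{2x}+\sqrt{\frac23}\,\chi_y\chi_{2y}+\frac{\sqrt2}{3}\,\chi_z\chi_{2z}+O(a^2). \tag{25}
$$

The three components of the secondary spin enter with weights 1.155, 0.816 and 0.471. A plain vector sum of the angular momenta gives each of them weight one.

**Coordinates and reference time.** The bound at a tilt of $90^\circ$ does not rely on Boyer–Lindquist coordinates. Consider any stationary, reflection-symmetric chart that is regular on the axis, with polar angle $\bar\theta(r,\theta)$ and azimuth $\phi+H(r,\theta)$. In configuration $n$ the body is on the axis. In configuration $v$ it is on the equator, with $dr=d\phi=0$ and $\partial_\theta H=0$. Both therefore keep their co-orbital components in the new chart.

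Equation (24) also holds in harmonic coordinates. There the polar angle changes by $O(a^2)$, and the azimuth changes by a function of $r$ alone.

The inputs of [1] are read $100M$ before merger. As $\eta\to0$ this event lies on the plunge, at some radius $r_*<r$. Let $\nu_*=P(r_*)/\Delta(r_*)$. Eliminating $w$ from (3) shows that (5) is replaced by

$$
\big[aL-(\chi_y^2+\chi_z^2)E+\nu_*\chi_y^2\big]^2=\chi_z^2\,\big(K-\chi_x^2-\nu_*^2\chi_y^2\big), \tag{26}
$$

where $E$, $L$ and $K$ are given by (6) with $g=\sqrt\Delta/(2r^{3/2})$.

At a tilt of $90^\circ$, configuration $n$ still has $L=0$. Configuration $v$ now has $(r_*-2)L+2aE=0$, with $r_*>2$ because the orbit is timelike and $d\phi=0$. Then $L<0$, and (6) gives

$$
\frac{\nu b\Delta}{a\sqrt r}=(r-2)L+2aE=(r-r_*)L<0.
$$

Thus $b<0$, which means $r>3+\sqrt{9-a^2}$. By the monotonicity proved in Section 3.1, a later reference time only increases the bound (22) at this tilt.

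**Use in a neural network.** Let $f_0$ denote the displayed terms of (1), and let $\mathcal N$ be a bounded network of the seven inputs. The predictor $f_0+\eta^{9/5}\mathcal N$ has error $O(\eta^{9/5})$ whatever its weights. This form does not restrict the fit where NR data exist, since any continuous model on $\eta\ge\eta_0>0$ can be written in this way with a continuous $\mathcal N$.

## 4 Conclusion

We have derived the leading dependence of the remnant mass and spin on all six co-orbital spin components at small mass ratio. The prediction needs one root of (5) and contains no fitted coefficient. It removes an error of order $\eta$ that no azimuth-independent model can avoid in this frame. It also supplies the secondary spin terms that the limits of [5,6] omit.

The improvement is asymptotic. We have neither trained a network nor compared with NR data, so we do not claim to reduce the published errors at comparable masses. The remainder estimate in (1) is the standard perturbative one and is not a theorem about the Einstein equations. The azimuthal dependence is derived for frames built from the orbital motion in stationary coordinates, which NR gauges only approximate. The waveform-based frame of [4,5] would require a separate calculation of the radiation.

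A direct test would be a series of simulations with unequal masses and fixed spin magnitude and tilt at the reference time, differing only in azimuth. Result 1 predicts that the radiated energy and the final spin both peak when the in-plane spin lies along the separation.
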